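\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\poly}{\operatorname{poly}}

\title{Gap Amplification from the Expansion Profile\\ to Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\def\thepage{}
\thispagestyle{empty}
\maketitle

\begin{abstract}
\noindent
We prove a gap amplification theorem for graph expansion.
For every $\eta>0$ there is a constant $C=\poly(1/\eta)$ such that the problem of distinguishing
\[ \phi(S)\le\eps \text{ for some } |S|=\delta n \qquad\text{from}\qquad \phi(S)\ge C\eps \text{ for all } \delta n/C\le |S|\le \min\{C\delta,\tfrac12\}\, n \]
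reduces, in time $n^{O_\eta(1/(\delta\eps^2))}$, to a vertex separator problem with an essentially perfect gap.
In one case, deleting an $\eta$ fraction of the vertices leaves components that each hold at most an $\eta$ fraction.
In the other case, there is an edge between any two disjoint sets that each hold an $\eta$ fraction.
Earlier amplification results for expansion start from a gap of $\eps$ versus $C\sqrt\eps$, the barrier in Cheeger's inequality.
Ours starts from a constant ratio.

It follows that any nontrivial algorithm for finding vertex separators gives a constant factor bicriteria approximation of the expansion profile, in polynomial time for fixed $\eps$ and $\delta$.
The theorem also applies when $\phi$ is replaced by vertex expansion, and then it gives an equivalence: hardness for every constant ratio is the same as hardness for the perfect gap.
This weak hypothesis implies optimal hardness for treewidth (in the additive sense), balanced biclique and precedence constrained scheduling.
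We do not prove the hypothesis.
We show that local gadget reductions from unique games cannot prove it.
\end{abstract}
\end{titlepage}

\section{Introduction}

Let $G=(V,w)$ be a weighted graph on $n$ vertices in which every vertex has total weight one.
Loops are allowed, and all weights are multiples of $1/d$ for an integer $d$.\footnote{Rounding arbitrary weights down, and moving the remainder to the loops, changes each $\phi(S)$ by at most $n/d$. So $d=\poly(n/\eps)$ is enough for the problems below. For vertex expansion take $d=1$.}
For an unweighted graph, let $\partial S$ be the set of vertices outside $S$ with a neighbor in $S$.
The density, the edge expansion and the vertex expansion of a set $S$ are
\[ \mu(S):=\frac{|S|}{n},\qquad \phi(S):=\frac{w(S,\ol S)}{|S|},\qquad \psi(S):=\frac{|\partial S|}{|S|}. \]
The expansion profile is the curve $\phi_\delta(G):=\min_{0<\mu(S)\le\delta}\phi(S)$.

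Cheeger's inequality gives an algorithm that turns $\phi_{1/2}(G)\le\eps$ into a set of expansion $O(\sqrt\eps)$, and local algorithms give similar guarantees for small sets with a larger output size~\cite{OT}.
Kwok, Lau and Lee~\cite{KLL} showed that spectral partitioning is a constant factor approximation when the robust vertex expansion is large, or when the profile is large at a constant $\delta$.
Whether the profile has a constant factor approximation in all graphs is a basic question.
The small-set expansion hypothesis of Raghavendra and Steurer~\cite{RS} asserts much more than a negative answer: it says that expansion close to $0$ cannot be told from expansion close to $1$.
We show that, for vertex expansion, the negative answer already implies the strongest hardness.

\subsection{Our results}

Let $\Phi$ be either $\phi$ or $\psi$.
Let $\delta\le1/2$ and $C\eps\le1$, with $\delta n$ and $1/\eps$ integers.
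Call a set $S$ \emph{in range} if $\delta/C\le\mu(S)\le\min\{C\delta,1/2\}$.
The problem $\Gap_\Phi(\eps,\delta,C)$ is to distinguish the following cases.
\begin{itemize}
\item Yes: some set $S$ has $\mu(S)=\delta$ and $\Phi(S)\le\eps$.
\item No: every set $S$ in range has $\Phi(S)\ge C\eps$.
\end{itemize}
This is the decision version of a bicriteria approximation that may lose a factor $C$ in both size and expansion.

A graph on $N$ vertices is \emph{$\eta$-fragmentable} if one can delete at most $\eta N$ vertices so that every remaining component has at most $\eta N$ vertices.
It is \emph{$\eta$-joined} if there is an edge between any two disjoint sets of at least $\eta N$ vertices each.
The problem $\Sep(\eta)$ is to distinguish these two cases.
As $\eta\to0$ they are the two extremes of vertex expansion.
In an $\eta$-joined graph, every set of density at least $\eta$ has $\mu(S\cup\partial S)>1-\eta$.

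\subsubsection{Gap Amplification}

\begin{theorem}\label{t:main}
Let $\eta\le1/4$ be the reciprocal of an integer and let $C=2^{47}\eta^{-13}$.
Given a graph and $\eps,\delta$ as above, one can construct in time $\poly(N)$ a graph $H$ on $N=(nd/\eps)^{O(1/(\eta\delta\eps^2))}$ vertices with the following properties.
\begin{enumerate}
\item If some set $S$ has $\mu(S)=\delta$ and $\Phi(S)\le\eps$, then $H$ is $\eta$-fragmentable.
\item From any two disjoint sets of at least $\eta N$ vertices of $H$ with no edge between them, one can compute in time $\poly(N)$ a set $U$ in range with $\Phi(U)<C\eps$.
\end{enumerate}
In particular, $\Gap_\Phi(\eps,\delta,C)$ reduces to $\Sep(\eta)$, for both $\Phi=\phi$ and $\Phi=\psi$.
\end{theorem}

The point is that $C$ does not depend on $\eps$ or $\delta$.
Also, nothing is assumed about sets that are out of range, so the input may have balanced cuts of weight zero.

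\begin{corollary}\label{c:algorithm}
Suppose that for some $\eta$ as in Theorem~\ref{t:main} there is a polynomial time algorithm that finds, in every $\eta$-fragmentable graph, two disjoint sets of density at least $\eta$ with no edge between them.
Then, whenever some set has $\mu(S)=\delta$ and $\Phi(S)\le\eps$, one can find a set $U$ with $\mu(U)=\Theta(\delta)$ and $\Phi(U)=O(\eps)$ in time $(nd/\eps)^{O(1/(\delta\eps^2))}$.
The constants depend only on $\eta$ and on the assumed algorithm.
\end{corollary}

\subsubsection{Hardness of Approximation}

\begin{corollary}\label{c:equivalence}
Consider the following statements.
\begin{enumerate}[(a)]
\item For every $C$ there are constants $\eps,\delta$ such that $\Gap_\phi(\eps,\delta,C)$ is NP-hard.
\item For every $C$ there are constants $\eps,\delta$ such that $\Gap_\psi(\eps,\delta,C)$ is NP-hard.
\item For every $\eta>0$, the problem $\Sep(\eta)$ is NP-hard.
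\end{enumerate}
Then (b) and (c) are equivalent, and (a) implies both.
\end{corollary}

Statement (a) is the small-set expansion hypothesis with the gap $\eps$ versus $1-\eps$ weakened to $\eps$ versus $C\eps$; see~\cite{RST} for the version of that hypothesis with a range of sizes.

\begin{corollary}\label{c:applications}
Assume (a) or (b). Then for every $\gamma>0$ it is NP-hard
\begin{enumerate}
\item to distinguish $N$-vertex graphs of pathwidth at most $\gamma N$ from those of treewidth at least $(1-\gamma)N$;
\item to distinguish bipartite graphs with $N$ vertices on each side that contain $K_{a,a}$ for some $a\ge(\frac12-\gamma)N$ from those that contain no $K_{a,a}$ with $a\ge\gamma N$;
\item to approximate within $2-\gamma$ the minimum weighted completion time on one machine with precedence constraints.
\end{enumerate}
\end{corollary}

By the randomized product used in~\cite{Man}, the second item gives hardness of balanced biclique within $N^{1-\gamma}$ under randomized reductions.
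By Svensson's reduction~\cite{Sve}, the third gives hardness within $2-\gamma$ for precedence constrained makespan on identical machines.

These hardness results are conditional: we prove neither (a) nor (b), nor the small-set expansion hypothesis.
The parameters need not be constants for Theorem~\ref{t:main} to be useful.
If $\Gap_\Phi$ is NP-hard for every constant $C$ with $\eps\delta\ge n^{-o(1)}$ and $d=\poly(n)$, then a polynomial time algorithm for any $\Sep(\eta)$ would put NP in time $2^{n^{o(1)}}$.

\subsubsection{Local Reductions}

It is natural to try to derive (a) or (b) from unique games by a gadget reduction.
In such a reduction, each vertex $v$ of the output reads at most $k$ variables of the input and has an intended value $f_v$, which is a function of their labels.
Completeness is proved by adding up estimates on single vertices and single edges.
Such a proof applies equally to locally consistent distributions on labels.
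The next theorem turns these into an actual solution that is just as good.

\begin{theorem}\label{t:local}
Let a finite set of variables with finite label sets be partitioned into blocks.
For each block, fix distributions on the labelings of its subsets of at most $2k$ variables that agree on overlaps, and label different blocks independently.
For each $v\in V$, let $f_v$ be a real function of the labels of at most $k$ variables.
Then there are jointly distributed random variables $(F_v)_{v\in V}$ such that
\begin{enumerate}
\item $F_v$ has the same distribution as $f_v$;
\item $\Pr[F_u>a,\,F_v\le b]\le\Pr[f_u>a,\,f_v\le b]$ for all $u,v\in V$ and all reals $a,b$;
\item $F_u$ and $F_v$ are independent whenever $u$ and $v$ read no common block.
\end{enumerate}
\end{theorem}

In Section~\ref{s:local} we deduce that a reduction of this kind, applied to many disjoint copies of a suitable No instance, outputs a graph that meets the completeness guarantee up to a factor $1+o(1)$.

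\subsection{Comparisons with Related Work}

\subsubsection{Gap Amplification}

Raghavendra and Schramm~\cite{RSch} and Kwok and Lau~\cite{KL} amplify the gap for small-set edge expansion by taking powers of the graph.
The $t$-th power may multiply the expansion by $t$ in the Yes case and by only about $\sqrt t$ in the No case.
So this method needs a starting gap of $\eps$ versus $C\sqrt\eps$, and does not apply to a constant ratio.
Theorem~\ref{t:main} removes the square root.
Its conclusion is about vertex expansion, so it does not show that (a) implies the small-set expansion hypothesis.

\subsubsection{Hardness of Expansion Problems}

Under the small-set expansion hypothesis, Raghavendra, Steurer and Tulsiani~\cite{RST} proved a gap of $\eps$ versus $\Omega(\sqrt\eps)$ for balanced separators.
Under the same hypothesis, Louis, Raghavendra and Vempala~\cite{LRV} proved tight bounds for vertex expansion in terms of the degree, and Wu, Austrin, Pitassi and Liu~\cite{WAPL} ruled out constant factors for treewidth.
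The closest result to ours is by Manurangsi~\cite{Man}, who derived from it the second item of Corollary~\ref{c:applications}.
Bansal and Khot~\cite{BK} proved the third item from a strengthening of the unique games conjecture.
What is new here is that a constant ratio suffices for these conclusions, and that for $\Sep(\eta)$ the hypothesis (b) is also necessary.

Assuming that NP has no randomized subexponential time algorithms, approximation schemes were ruled out for bisection and biclique by Khot~\cite{Kho} and for sparsest cut by Amb\"uhl, Mastrolilli and Svensson~\cite{AMS}.
A recent preprint~\cite{OAI} states that uniform sparsest cut is NP-hard to approximate within every constant.
That statement gives no lower bound on the size or the expansion of the optimal set, which the running time of our reduction needs.
We do not use it, and we do not claim that it implies (a).

\subsubsection{Concentration in Product Spaces}

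Our soundness proof follows Marton's method~\cite{Mar} of coupling two distributions one coordinate at a time.
Isoperimetric constants were related to concentration in products by Bobkov and Houdr\'e~\cite{BH}, and for vertex expansion by Bobkov, Houdr\'e and Tetali~\cite{BHT}.
Taking tuples and permuting their coordinates at random is an idea from~\cite{RS,RST}.
Those papers also point out that gadget reductions tend to inherit non-expanding sets from their input.
Theorem~\ref{t:local} is a lossless form of this observation, and its proof is a version of the classical compression (monotone rearrangement) argument.

\subsection{Technical Overview}

Consider edge expansion.
A vertex of $H$ is roughly a tuple of $t$ random edges of $G$.
Two tuples are adjacent if their edges share an endpoint in all but $R$ positions.

Suppose $S$ has density $\delta$ and expansion $\eps$.
The number of edges of the tuple that start in $S$ has standard deviation about $\sigma=\sqrt{\delta t}$.
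Between adjacent tuples, this number changes by at most $R$ plus the number of their edges that cross $S$, which is about $\eps\sigma^2$.
We take $\sigma$ to be a small multiple of $1/\eps$ and $R$ to be a small multiple of $\sigma$.
Then the number changes slowly compared to its spread, and its level sets fragment $H$.

For soundness, let $A$ and $B$ be two dense sets of tuples.
We generate a random member of each, one position at a time.
Being in a dense symmetric set biases the probability that the next edge falls in a set of measure $u$ by about $\sqrt{u/t}$.
If we insisted on equal edges, we would fail in about $\sqrt t$ positions.
We only ask that the edges touch, and by Hall's theorem the failure probability is then the largest value of ``bias minus boundary'' over all sets.
Sets much smaller than $\delta n$ have little bias.
For sets in range, a boundary of $C\eps u$ absorbs almost all of the bias.
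For larger sets a boundary of $\eps u$ is enough, and we supply it by mixing in a complete graph.

The argument uses maximum flows and no eigenvalues, which is why it loses no square root.
The bound on the bias fails for the last few positions.
To deal with this, each vertex of $H$ carries several random orderings of its tuple, and the last positions of each ordering are ignored.

\section{Gap Amplification}

We treat both kinds of expansion together.
The input is an unweighted graph on $V$ together with weights $w$ as above, and
\[ \Phi(S):=\frac{|\partial S|+w(S,\ol S)}{|S|}. \]
For edge expansion the unweighted graph has no edges.
For vertex expansion $w$ consists of loops.

\subsection{Construction}

Let $w'(x,y):=(1-\eps)w(x,y)+\eps/n$.
For each ordered pair $(x,y)$, create $w'(x,y)\cdot dn/\eps$ \emph{tokens} with endpoints $x$ and $y$.
Let $\Omega$ be the set of all $dn^2/\eps$ tokens and let $m$ be the uniform distribution on $\Omega$.
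Each endpoint of a random token is uniform on $V$.
Two tokens \emph{touch} if an endpoint of one is equal or adjacent to an endpoint of the other, where adjacency refers to the unweighted graph.

Set
\[ \sigma:=\frac{\eta^3}{2^{10}\eps},\quad D:=\frac{18}{\eta},\quad \theta:=\frac{\eta^5}{2^{13}D},\quad t:=\Big\lceil\frac{\sigma^2}{\delta}\Big\rceil,\quad r:=\lfloor\theta t\rfloor,\quad R:=\frac{\eta^2\sigma}{8}. \]
Since $1/\eps\ge C$, we have $\sigma\ge2/\eta$ and $\theta\sigma^2\ge2$.
Hence $\sigma^2\le\delta t\le2\sigma^2$ and $r\ge\theta t/2$.
We will use the consequence
\begin{equation}\label{e:kappa}
\frac{6}{\eta r}\le\frac{12\,\delta}{\eta\theta\sigma^2}=\frac{216\cdot2^{33}}{\eta^{13}}\,\delta\eps^2\le\frac{C\delta\eps^2}{64}=:\kappa.
\end{equation}

A vertex of $H$ is a tuple $z\in\Omega^t$ together with $D$ permutations $\pi_1,\ldots,\pi_D$ of $[t]$.
Its $j$-th \emph{window} is the sequence $(z_{\pi_j(1)},\ldots,z_{\pi_j(t-r)})$.
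Two distinct vertices are adjacent if some window of one and some window of the other have touching tokens in all but at most $R$ positions.
There are $N=|\Omega|^t(t!)^D$ vertices.
As $t\le1/(\delta\eps^2)\le n/\eps^2$, this is the size claimed in Theorem~\ref{t:main}.

\subsection{Completeness}

Let $\mu(S)=\delta$ and $\Phi(S)\le\eps$.
Call a token \emph{mixed} if it has an endpoint in $\partial S$ or has exactly one endpoint in $S$.
A random token is mixed with probability at most
\[ 2\mu(\partial S)+2w'(S,\ol S)/n\le2\delta\,(\Phi(S)+\eps)\le4\eps\delta. \]
Every other token lies inside $S$ or outside $S\cup\partial S$, and tokens of these two kinds do not touch.

For a sequence of tokens, let $X$ count those whose first endpoint is in $S$, and let $Y$ count the mixed ones.
Call a vertex of $H$ with tuple $z$ \emph{typical} if
\[ Y(z)\le\frac{\eta^2\sigma}{32}\qquad\text{and}\qquad |X(z)-X(W)-r\delta|\le\frac{\eta^2\sigma}{32}\quad\text{for each of its windows } W. \]
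For a random vertex, $\E\,Y(z)\le8\eps\sigma^2=\eta^3\sigma/128$.
So the first condition fails with probability at most $\eta/4$.
The difference $X(z)-X(W)$ is binomial with mean $r\delta$ and variance at most $2\theta\sigma^2$.
By Chebyshev's inequality, the second condition fails with probability at most $D\cdot2^{11}\theta/\eta^4=\eta/4$.

Let two typical vertices with tuples $z,z'$ be adjacent through windows $W,W'$.
A position where the two tokens touch and neither is mixed contributes equally to $X(W)$ and $X(W')$.
Therefore
\begin{equation}\label{e:lipschitz}
|X(z)-X(z')|\le R+Y(z)+Y(z')+2\cdot\frac{\eta^2\sigma}{32}\le\frac{\eta^2\sigma}{4}.
\end{equation}

Place closed intervals of length $\eta^2\sigma/4$ on the real line with period $\eta\sigma/2$ and a uniformly random shift.
Each value is covered with probability $\eta/2$.
So for some shift, at most $\eta N/2$ vertices have $X(z)$ covered.
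Delete these vertices and the atypical ones, at most $\eta N$ in total.
By (\ref{e:lipschitz}), the values $X(z)$ on a remaining component lie in a single gap between the intervals.
A gap contains at most $\eta\sigma/2+1\le\eta\sigma$ integers.

Finally, $X(z)$ is binomial with parameters $t$ and $\delta\le1/2$.
By Fourier inversion, each of its values has probability at most
\[ \frac1{2\pi}\int_{-\pi}^{\pi}e^{-2t\delta(1-\delta)\sin^2(x/2)}dx\le\frac1{2\pi}\int_{-\infty}^{\infty}e^{-\delta tx^2/\pi^2}dx=\frac{\sqrt\pi}{2\sqrt{\delta t}}<\frac1\sigma. \]
So each component has at most $\eta N$ vertices.
This proves the first part of Theorem~\ref{t:main}.

\subsection{Soundness}

Call a distribution $p$ on $\Omega$ \emph{flat} if
\[ p(T)\le m(T)+\sqrt{\kappa\, m(T)(1-m(T))}\qquad\text{for all } T\subseteq\Omega, \]
with $\kappa$ as in (\ref{e:kappa}).
For a distribution on sequences, the \emph{next-token distribution} of a prefix is the conditional distribution of the following token.
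The proof rests on two lemmas.
The first is the only place where the expansion of the input is used.

\begin{lemma}[Coupling Lemma]\label{l:coupling}
Let $p$ and $q$ be flat.
Then either there is a coupling of $p$ and $q$ in which the two tokens fail to touch with probability at most $\eps\delta$, or one maximum flow computation finds a set $U$ in range with $\Phi(U)<C\eps$.
\end{lemma}

\begin{lemma}\label{l:window}
Let $A$ be a set of at least $\eta N$ vertices of $H$.
There is a distribution $\nu_A$ on $\Omega^{t-r}$, computable in time $\poly(N)$, and there is a computable set of \emph{good} prefixes, such that
\begin{enumerate}
\item a sample from $\nu_A$ is a window of a member of $A$ with probability at least $5/6$;
\item all proper prefixes of a sample are good with probability at least $5/6$;
\item every good prefix has a flat next-token distribution.
\end{enumerate}
\end{lemma}

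We first deduce the second part of Theorem~\ref{t:main}.
Let $A$ and $B$ be disjoint sets of at least $\eta N$ vertices with no edge between them.
Apply Lemma~\ref{l:coupling} to every pair of good prefixes of equal length, one for $\nu_A$ and one for $\nu_B$.
There are $\poly(N)$ such pairs.
If some application returns a set $U$, we are done.

Suppose that none does.
Generate $W$ and $W'$ together, one position at a time.
If both current prefixes are good, draw the next tokens from the coupling in Lemma~\ref{l:coupling}.
Otherwise draw them independently from the two next-token distributions.
In both cases each new token has the correct distribution given the past, so $W\sim\nu_A$ and $W'\sim\nu_B$.

Let $Z$ count the positions where both prefixes are good and the new tokens do not touch.
Then
\[ \E Z\le t\eps\delta\le2\eps\sigma^2=\frac{\eta^3\sigma}{512}\le\frac R6, \]
and so $\Pr[Z>R]\le1/6$.
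The first two items of Lemma~\ref{l:window}, for $A$ and for $B$, give four more failure events of probability at most $1/6$ each.
With positive probability none of the five occurs.
Then $W$ and $W'$ are windows of members of $A$ and $B$ whose tokens touch in all but at most $R$ positions.
This is an edge between $A$ and $B$, a contradiction.

\subsubsection{Proof of the Coupling Lemma}

By the max-flow min-cut theorem, in the form known as Strassen's theorem~\cite{Str}, the least probability of not touching over all couplings is
\[ \Delta:=\max\{\,p(T)+q(T')-1 : \text{no token of } T \text{ touches a token of } T'\,\}, \]
and a minimum cut gives a maximizing pair.
Suppose $\Delta>\eps\delta$.
Then $T$ and $T'$ are nonempty.
Let $U$ and $U'$ be the sets of endpoints of their tokens.
These sets are disjoint, and $U'$ avoids $\partial U$.
By symmetry assume $u:=\mu(U)\le\mu(U')$, so that $u\le1/2$.

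Let $b:=1-m(T)-m(T')$.
The tokens in $T$ have both endpoints in $U$, so $m(T)\le u-w'(U,\ol U)/n$.
Also $m(T')\le\mu(U')\le1-u-\mu(\partial U)$.
Therefore
\begin{equation}\label{e:boundary}
b\ge\mu(\partial U)+\frac{w'(U,\ol U)}{n}=\mu(\partial U)+(1-\eps)\frac{w(U,\ol U)}{n}+\eps u(1-u)\ge\frac u2\,(\Phi(U)+\eps).
\end{equation}
Since $m(T)\le u$ and $1-m(T')\le u+b$, flatness gives
\[ \Delta\le\sqrt{\kappa u}+\sqrt{\kappa(u+b)}-b\le2\sqrt{\kappa u}+\sqrt{\kappa b}-b\le2\sqrt{\kappa u}+\frac\kappa2-\frac b2. \]
Now $2\sqrt{\kappa u}=\frac\eps4\sqrt{C\delta u}$, and $\kappa\le\eps\delta/64$ because $C\eps\le1$.
Together with (\ref{e:boundary}), this yields
\[ \Delta\le\frac{\eps\delta}{128}+\frac14\Big(\eps\sqrt{C\delta u}-u\,\Phi(U)-\eps u\Big). \]
We bound the expression in parentheses in three cases.
\begin{itemize}
\item If $u<\delta/C$, it is at most $\eps\sqrt{C\delta u}\le\eps\delta$.
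\item If $u>C\delta$, it is at most $\eps\sqrt{C\delta u}-\eps u\le0$.
\item If $\Phi(U)\ge C\eps$, it is at most $\eps\delta(x-x^2)\le\eps\delta/4$, where $x=\sqrt{Cu/\delta}$.
\end{itemize}
Each case contradicts $\Delta>\eps\delta$.
So $U$ is in range and $\Phi(U)<C\eps$. \qed

\subsubsection{Proof of Lemma~\ref{l:window}}

Let $(z,\pi_1,\ldots,\pi_D)$ be uniform in $A$, and let $\pi$ be an independent uniform permutation.
Let $y:=(z_{\pi(1)},\ldots,z_{\pi(t)})$, and let $\nu_A$ be the distribution of the first $t-r$ tokens of $y$.
It can be computed by enumeration.

The uniform distribution on $A$ has relative entropy at most $\ln(1/\eta)$ with respect to the uniform distribution on all vertices of $H$.
Under the latter, the permutations are independent given $z$.
By the chain rule and the superadditivity of relative entropy with respect to a product measure,
\[ \frac1D\sum_{j=1}^D\E_z\,\mathrm{KL}\big(\text{law of }\pi_j\text{ given }z\;\big\|\;\text{uniform}\big)\le\frac{\ln(1/\eta)}{D}\le\frac1{18}. \]
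Let $J$ be uniform in $[D]$.
By Pinsker's and Jensen's inequalities, $(z,\pi_J)$ and $(z,\pi)$ are within total variation distance $1/6$.
The pair $(z,\pi_J)$ always gives a window of a member of $A$.
This proves the first item.

Let $f$ be the density of $y$ with respect to the uniform distribution on $\Omega^t$.
It is a symmetric function, and $0\le f\le1/\eta$.
From now on, expectations are over a uniform $x\in\Omega^t$.
Let $M_i:=\E[f(x)\mid x_1,\ldots,x_i]$, and call a prefix of length $i<t-r$ \emph{good} if $M_i\ge1/6$.
Let $\tau$ be the length of the shortest prefix that is not good, if there is one.
The probability that $y$ has such a prefix is
\[ \E\big[f\cdot\mathbf 1\{\tau\text{ exists}\}\big]=\E\big[M_\tau\cdot\mathbf 1\{\tau\text{ exists}\}\big]\le1/6. \]
This proves the second item.

Fix a good prefix of length $i$, with next-token distribution $p$, and fix $T\subseteq\Omega$.
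Put $\xi_j:=\mathbf 1\{x_j\in T\}-m(T)$.
By the symmetry of $f$, we may replace coordinate $i+1$ by any of the last $r$ coordinates, so
\[ p(T)-m(T)=\frac{\E[f\,\xi_{i+1}\mid x_1,\ldots,x_i]}{M_i}=\frac1{M_i}\,\E\Big[f\cdot\frac1r\sum_{j=t-r+1}^t\xi_j\;\Big|\;x_1,\ldots,x_i\Big]. \]
Given the prefix, these $\xi_j$ are independent with mean zero and variance $m(T)(1-m(T))$.
Also $\E[f^2\mid x_1,\ldots,x_i]\le M_i/\eta$.
By Cauchy--Schwarz and (\ref{e:kappa}),
\[ p(T)-m(T)\le\sqrt{\frac{m(T)(1-m(T))}{\eta rM_i}}\le\sqrt{\kappa\,m(T)(1-m(T))}. \]
So $p$ is flat.
This proves the lemma and completes the proof of Theorem~\ref{t:main}. \qed

\section{Applications}

Corollary~\ref{c:algorithm} follows by running the assumed algorithm on $H$ and applying the second part of Theorem~\ref{t:main}.
We now prove the other two corollaries.

\subsection{Proof of Corollary~\ref{c:equivalence}}

By Theorem~\ref{t:main}, each of (a) and (b) implies (c).
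For the converse, let $C$ be an integer and take an instance of $\Sep(\eta)$ with $\eta=1/(32C)$.
Replace each vertex by four mutually adjacent twins.
This preserves both cases and makes the number of vertices $N$ divisible by four.
We claim that the result is an instance of $\Gap_\psi(1/(4C),1/4,C)$ with the same answer.

Suppose the graph is $\eta$-fragmentable.
Some union of components has between $N/4$ and $N/4+\eta N$ vertices.
A subset $S$ of it of size $N/4$ has $|\partial S|\le2\eta N$, so $\psi(S)\le8\eta=1/(4C)$.

Suppose the graph is $\eta$-joined, and let $S$ be in range.
Then $\mu(S)\ge\eta$, so fewer than $\eta N$ vertices lie outside $S\cup\partial S$.
Hence $|\partial S|\ge(1/2-\eta)N$, and $\psi(S)\ge1/4$ as required.

\subsection{Proof of Corollary~\ref{c:applications}}

We reduce from $\Sep(\eta)$ with $\eta$ small in terms of $\gamma$, and we may assume that $N$ is large.
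In the fragmentable case, let $K$ be the deleted set and let $V_1,V_2,\ldots$ be the components.

\subsubsection{Treewidth}

The bags $K\cup V_i$ form a path decomposition of width at most $2\eta N$.
In an $\eta$-joined graph, any two connected sets of at least $\eta N$ vertices intersect or are adjacent.
So these sets form a bramble.
If a set $Q$ meets all of them, then all components left after deleting $Q$ have fewer than $\eta N$ vertices.
If at least $3\eta N$ vertices were left, we could group the components into two sets of at least $\eta N$ vertices each, which is impossible.
So the bramble has order more than $(1-3\eta)N$.
The treewidth is at least the order of any bramble minus one~\cite{ST}.

\subsubsection{Balanced Biclique}

Take two copies of the vertex set, and join $u$ on the left to $v$ on the right if $u$ and $v$ are distinct and not adjacent.
A biclique is then a pair of disjoint sets with no edge between them.
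In the fragmentable case, add components to one side until it has at least $(1/2-\eta)N$ vertices.
It then has fewer than $N/2$ vertices, so the other components have more than $(1/2-\eta)N$.
In the joined case there is no $K_{a,a}$ with $a\ge\eta N$.

\subsubsection{Scheduling}

As in~\cite{BK}, we use two kinds of jobs.
For each vertex $v$ there is a job $a_v$ of length one and weight zero, and a job $b_v$ of length zero and weight one.
Job $a_u$ must precede $b_v$ if $u$ and $v$ are equal or adjacent.

In the fragmentable case, run the $a$-jobs of $K$ first.
Then, for each $i$ in turn, run the $a$-jobs and then the $b$-jobs of $V_i$.
Run the $b$-jobs of $K$ last.
The cost is at most
\[ \sum_i|V_i|\Big(|K|+\sum_{j\le i}|V_j|\Big)+|K|N\le\Big(\frac12+3\eta\Big)N^2. \]
In the joined case, completing any $\eta N$ or more of the $b$-jobs requires more than $(1-\eta)N$ of the $a$-jobs.
So every schedule costs at least $(1-\eta)^2N^2$.
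The ratio tends to $2$ as $\eta\to0$.

\section{Local Reductions}\label{s:local}

\subsection{Proof of Theorem~\ref{t:local}}

For a real random variable $\xi$ and $s\in(0,1)$, let $Q_s(\xi):=\min\{x:\Pr[\xi\le x]\ge s\}$.
If $s$ is uniform, then $Q_s(\xi)$ has the distribution of $\xi$.
For jointly distributed $\xi$ and $\xi'$,
\begin{equation}\label{e:quantile}
\Pr_s[Q_s(\xi)>a,\;Q_s(\xi')\le b]=\max\{0,\,\Pr[\xi'\le b]-\Pr[\xi\le a]\}\le\Pr[\xi>a,\;\xi'\le b].
\end{equation}

Order the blocks, and give block $j$ an independent uniform $s_j\in(0,1)$.
We eliminate the blocks in order, starting from $f_v^0:=f_v$.
The function $f_v^{j-1}$ depends on $s_1,\ldots,s_{j-1}$ and on the labels that $v$ reads in blocks $j,j+1,\ldots$.
Fix all of these except the labels in block $j$.
Then $f_v^{j-1}$ is a random variable under the local distribution of block $j$, and we let $f_v^j$ be its quantile $Q_{s_j}$.
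Let $F_v$ be the result after the last block.
It depends only on the numbers $s_j$, so all the $F_v$ are defined on one probability space.

Each step preserves the distribution, which gives the first item.
For the second, note that $u$ and $v$ together read at most $2k$ variables, so their labels have a joint distribution.
By consistency, the quantiles of $f_u^{j-1}$ and $f_v^{j-1}$ are unchanged when computed under this joint distribution.
By (\ref{e:quantile}), applied conditionally, the probability in the second item does not increase in any step.
Finally, if $v$ does not read block $j$, then $f_v^j=f_v^{j-1}$.
So $F_v$ depends only on the $s_j$ of the blocks that $v$ reads, which gives the third item. \qed

\subsection{Consequence for Gadget Reductions}

\begin{corollary}\label{c:local}
In Theorem~\ref{t:local}, suppose that $V$ is the vertex set of a weighted graph, that each $f_v$ takes values in $\{0,1\}$, and that
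\[ \sum_v\Pr[f_v=1]=\delta n\qquad\text{and}\qquad\sum_{u,v}w(u,v)\Pr[f_u=1,\,f_v=0]\le\eps\delta n. \]
Let $0<\gamma\le1$.
If each block is read by at most $\gamma^3\delta^2n/k$ vertices, then some set $S$ has $|\mu(S)-\delta|\le\gamma\delta$ and $w(S,\ol S)\le(1+\gamma)\eps\delta n$.
\end{corollary}

\begin{proof}
Let $S:=\{v:F_v=1\}$.
Then $\E\,w(S,\ol S)\le\eps\delta n$, so the bound on the cut holds with probability at least $\gamma/2$ by Markov's inequality.
Each vertex shares a block with at most $\gamma^3\delta^2n$ vertices.
So $\mu(S)$ has mean $\delta$ and variance at most $\gamma^3\delta^2/4$.
By Chebyshev's inequality, the bound on the size fails with probability at most $\gamma/4$.
\end{proof}

Charikar, Makarychev and Makarychev~\cite{CMM} constructed unique games of arbitrarily small value that have locally consistent distributions of value arbitrarily close to one, on sets of any constant size.
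A disjoint union of $L$ copies of such a game still has small value.
Take the copies as the blocks.
If a reduction treats the copies symmetrically, then each block is read by at most $kn/L$ vertices.
If its completeness proof is local, in the sense that it applies to these distributions, then Corollary~\ref{c:local} applies for large $L$.
The output then has a set of almost the promised size and almost the promised expansion.
So no such reduction proves (a), or any other constant gap for the expansion profile.

The same holds for vertex expansion.
Let the intended value $f_v$ be $2$ on the set, $1$ on its boundary and $0$ elsewhere, so that no edge ever has values $2$ and $0$.
By the second item of Theorem~\ref{t:local}, this remains true of the $F_v$ almost surely.
The three classes keep their expected densities, and these concentrate as in Corollary~\ref{c:local}.
This argument does not apply to the reduction in Theorem~\ref{t:main}, since the No instances of $\Gap_\Phi$ are not closed under disjoint union.

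\end{document}
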